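\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Pt}{\mathbb P^2}
\newcommand{\EE}{\mathcal E}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\f}[2]{(\tfrac{#1}{#2})}
\newcommand{\sL}{\mathsf L}
\newcommand{\sC}{\mathsf C}
\newcommand{\sK}{\mathsf K}
\newcommand{\sT}{\mathsf T}
\newcommand{\sI}{\mathsf I}
\newcommand{\sII}{\mathsf{II}}

\begin{document}

\title[$Z$-splitting curves of arbitrary degree]{Classification of $Z$-splitting curves of arbitrary degree for double plane sextics}
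\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shimada classified, up to specialization, the $Z$-splitting lines and conics of plane sextics with simple singularities, and one kind of smooth $Z$-splitting cubics. We classify all $Z$-splitting curves, of any degree and with any singularities, without using a computer. They descend from $28$ explicit series of connected families. The number of families needed in degree $d$ is $4,6,9,11$ for $d=1,2,3,4$, and it is $16$ or $12$ for larger $d$, according as $d$ is odd or even. We also prove Shimada's conjecture that the double of a $Z$-splitting line is a limit of $Z$-splitting conics.
\end{abstract}

\maketitle

\section{Introduction}

The double plane branched along a \emph{simple sextic} $B$, that is, a reduced complex plane sextic with only $ADE$-singularities, is resolved by a $K3$ surface $X_B$. Through the periods of $X_B$, questions on $B$ become questions on lattices. In this way Urabe~\cite{U} and Yang~\cite{Y} found the configurations of simple sextics, and Degtyarev~\cite{D1} and Akyol--Degtyarev~\cite{AD} described their equisingular families.

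Sextics of the same configuration are often told apart by an auxiliary curve, such as the conic through the six cusps in Zariski's example; see~\cite{YX} for many instances. Shimada~\cite{S} isolated the relevant notion, that of a \emph{$Z$-splitting curve}. Using a computer and the list of the $11308$ lattice types of simple sextics, he proved the following~\cite[Theorems 3.13, 3.19, 3.23]{S}. The lattice types of $Z$-splitting lines are specializations of four types, and those of $Z$-splitting conics are specializations of six types. One further type accounts for the smooth cubics that are needed to generate the N\'eron--Severi lattice when there are no such lines or conics. The other smooth cubics, the singular cubics, and the curves of degree $\ge4$ were left aside. Splitting curves have since been used widely to construct Zariski pairs (see, for example, \cite{Ban,Shi}), but we know of no extension of this classification.

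\medskip
We give here the classification with no restriction on the degree or the singularities of the curve (Theorem~\ref{thm:main}). The number of types from which all others descend turns out to be bounded independently of the degree, and each of these types is a single connected family (Theorem~\ref{thm:conn}). In degree $\le2$ we recover Shimada's lists. We also establish the degenerations of conics to double lines conjectured in~\cite[\S8.4]{S} (Theorem~\ref{thm:double}).

The proof does not use the list of simple sextics. We regard the class of a lift of the curve as a weight of the root system of $B$. We show that, by a deformation, this weight can be lowered and all roots not needed to express it can be discarded. What remains is controlled by the Kawamata--Viehweg vanishing theorem and by cyclic covers of the double plane.

The deformation argument builds on~\cite[\S6]{S}. The use of cyclic covers by $K3$ surfaces and tori goes back to Nikulin~\cite{N2}, Xiao~\cite{X} and Barth~\cite{Bar}. The corresponding dihedral covers of the plane were studied by Tokunaga~\cite{T} and, for irreducible sextics, by Degtyarev~\cite{D2}, whose work already contains the classes of orders $3$, $5$ and $7$ met below.

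\medskip
The paper is arranged as follows. We fix notation in \S\ref{sec:def} and state the results in \S\ref{sec:main}. Facts on weights are collected in \S\ref{sec:weights}, and the deformations are constructed in \S\ref{sec:spec}. In \S\ref{sec:G} we find the lattices that can remain at the end of a deformation, and in \S\ref{sec:exist} we realize them. The proofs are completed in \S\ref{sec:proofs}.

\section{Definitions}\label{sec:def}

We follow the terminology of~\cite{S}. Let $B$ be a simple sextic, $Y_B$ the double plane, and $X_B\to Y_B$ the minimal resolution. Let $h$ be the pull-back of the class of a line, and $\EE=\EE_B$ the set of exceptional $(-2)$-curves. They generate a negative-definite root lattice $R=R_B$ of rank $\mu\le19$, with Weyl group $W$. The monoid generated by $\EE$ is denoted by $\gen{\EE}^+$. We put
$$
\Sigma_B:=\gen h\oplus R,\qquad \Lambda_B:=(\Sigma_B\otimes\Q)\cap H^2(X_B,\Z),\qquad G_B:=\Lambda_B/\Sigma_B,
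$$
and drop the subscript when $B$ is understood. The triple $\ell(B):=[\EE,h,\Lambda]$ is the \emph{lattice data} of $B$. We call $B$ \emph{lattice-generic} if $\Lambda$ is the N\'eron--Severi lattice of $X_B$.

The intersection form is written $(x,y)$. On $R\otimes\Q$ we also use the Euclidean product $\xi\cdot\eta:=-(\xi,\eta)$, and call $|\xi|^2=\xi\cdot\xi$ the \emph{norm}. A vector $x\in\Lambda$ of \emph{degree} $d=(x,h)$ has the form
$$
x=\tfrac d2h+\xi,\qquad \xi\in R^\vee,\qquad x^2=\tfrac12d^2-|\xi|^2 .
$$
We call $x$ and $\xi$ \emph{dominant} if $(\xi,e)\ge0$ for all $e\in\EE$. The covering involution $\iota$ fixes $h$ and acts on $R$ as $-w_0$, where $w_0\in W$ is the longest element (see~\cite[\S5]{S}). Hence, for dominant $x$,
\begin{equation}\label{eq:iota}
\iota(x)\ne x\iff-\xi\notin W\xi .
\end{equation}

Let $\gamma=[x]\in G$ be the residue of $x$. We call $\gamma$ \emph{even} or \emph{odd} according to the parity $\varepsilon(\gamma)\in\{0,1\}$ of $d$, and denote by $\nu(\gamma)$ the least norm in the coset $\xi+R$. Thus $\nu(\gamma)\equiv\varepsilon(\gamma)/2\bmod2$. Urabe's criterion (\cite{U}, \cite[Proposition 4.10]{S}) then reads as follows. An even overlattice $\Lambda$ of $\gen h\oplus R$, where $h^2=2$, comes from a simple sextic if and only if it embeds primitively in the $K3$ lattice and
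\begin{equation}\label{eq:urabe}
\nu(\gamma)\ge5/2\quad\text{for every non-zero }\gamma\in G .
\end{equation}
The sextic can then be chosen lattice-generic.

\begin{definition}
An irreducible reduced plane curve $\Gamma$ is \emph{$Z$-splitting} for $B$ if its strict transform on $X_B$ consists of two curves, the \emph{lifts}, whose classes $x$ and $\iota(x)$ are distinct and lie in $\Lambda_B$. We then call $(B,\Gamma)$ a \emph{$Z$-splitting pair} of degree $\deg\Gamma$. Its \emph{lattice type} is the isomorphism class of $[\EE,h,\Lambda,\{x,\iota(x)\}]$, and its \emph{class-order} is the order of $[x]$ in $G$.
\end{definition}

The class of a lift is dominant and has degree $\deg\Gamma$. Conversely, an irreducible curve on $X_B$ of positive degree, whose class lies in $\Lambda$ and is not fixed by $\iota$, is a lift of a $Z$-splitting curve.

\begin{definition}
A $Z$-splitting pair is a \emph{limit} of pairs of lattice type $\lambda$ if it is the central fiber of an analytic family $(B_t,\Gamma_t)$ over a disc $\Delta$ whose fibers over $t\neq0$ have type $\lambda$. Its lattice type is then called a \emph{specialization} of $\lambda$. An \emph{originator} is a lattice type that is a specialization of no other lattice type.
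\end{definition}

Suppose that each component $P$ of $\EE$ has type $A_{n_P-1}$. We number its roots $e_1,e_2,\dots$ along the chain, denote the dual basis for $(\ ,\ )$ by $e_1^\vee,e_2^\vee,\dots$, and identify the class of $e_m^\vee$ with $m\in\Z/n_P$. The vector $e_m^\vee$ has norm $m(n_P-m)/n_P$, the least in its coset. Elements of $\Sigma^\vee/\Sigma$ are written $\delta=(\varepsilon;\delta_P)$, where $\varepsilon\in\Z/2$ is the coefficient of $h/2$. The discriminant bilinear form is
\begin{equation}\label{eq:b}
b(\delta,\delta')=\varepsilon\varepsilon'/2+\textstyle\sum_P\delta_P\delta'_P/n_P\ \bmod\Z .
\end{equation}

\section{Main results}\label{sec:main}

\subsection{The originators}

\begin{table}
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{lllccl}
\alpha&R&\xi_\alpha&\text{order}&|\xi_\alpha|^2&\text{degrees}\\ \hline
\sL_6&3A_5&\f16^3&6&5/2&1,\ 5,7,9,\dots\\
\sL_8&A_3+2A_7&\f14\f18^2&8&5/2&1,\ 5,7,9,\dots\\
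\sL_{10}&2A_4+A_9&\f15^2\f1{10}&10&5/2&1,\ 5,7,9,\dots\\
\sL_{12}&A_3+A_5+A_{11}&\f14\f16\f1{12}&12&5/2&1,\ 5,7,9,\dots\\ \hline
\sC_3&6A_2&\f13^6&3&4&2,4,6,\dots\\
\sC_4&2A_1+4A_3&\f12^2\f14^4&4&4&2,4,6,\dots\\
\sC_5&4A_4&\f15^2\f25^2&5&4&2,4,6,\dots\\
\sC_6&2A_1+2A_2+2A_5&\f12^2\f13^2\f16^2&6&4&2,4,6,\dots\\
\sC_7&3A_6&\f17\f27\f37&7&4&2,4,6,\dots\\
\sC_8&A_1+A_3+2A_7&\f12\f14\f18\f38&8&4&2,4,6,\dots\\
\sC_8'&A_1+A_3+2A_7&\f12\f14\f18\f38&8&4&4,6,8,\dots\\ \hline
\sK_4,\ \sK_4'&3A_1+4A_3&\f12^3\f14^4&4&9/2&3,5,7,\dots\\
\sK_6&2A_1+4A_2+A_5&\f12^2\f13^4\f16&6&9/2&3,5,7,\dots\\
\sK_6'&3A_1+2A_2+2A_5&\f12^3\f13^2\f16^2&6&9/2&3,5,7,\dots\\
\sK_8&A_3+2A_7&\f14\f38^2&8&9/2&3,5,7,\dots\\
\sK_8'&2A_1+A_3+2A_7&\f12^2\f14\f18\f38&8&9/2&3,5,7,\dots\\
\sK_{10}&2A_4+A_9&\f25^2\f3{10}&10&9/2&3,5,7,\dots\\
\sK_{12}&A_3+A_5+A_{11}&\f14\f16\f5{12}&12&9/2&3,5,7,\dots\\ \hline
\sT_3&9A_2&\f13^9&3&6&4,6,8,\dots\\
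\sT_4&6A_1+4A_3&\f12^6\f14^4&4&6&4,6,8,\dots\\ \hline
\sI_0&A_2&3e_1^\vee&1&6&6,8,10,\dots\\
\sI_5&5A_1+A_2&\f12^5,\ 3e_1^\vee&2&17/2&5,7,9,\dots\\
\sI_8&8A_1+A_2&\f12^8,\ 3e_1^\vee&2&10&4,6,8,\dots\\
\sI_9&9A_1+A_2&\f12^9,\ 3e_1^\vee&2&21/2&5,7,9,\dots\\ \hline
\sII_5&3A_1+A_3&\f12^3,\ 2e_1^\vee&2&9/2&5,7,9,\dots\\
\sII_8&6A_1+A_3&\f12^6,\ 2e_1^\vee&2&6&4,6,8,\dots\\
\sII_9&7A_1+A_3&\f12^7,\ 2e_1^\vee&2&13/2&3,5,7,\dots
\end{array}
$$
\caption{The $28$ series of originators}\label{tab}
\end{table}

\begin{definition}\label{def:series}
Each symbol $\alpha$ of Table~\ref{tab} comes with a root lattice $R$ and a dominant vector $\xi_\alpha\in R^\vee$, given componentwise. An entry $\f mn$ stands for $e_m^\vee$ on a component $A_{n-1}$, and exponents denote repetition. For $d>0$ with $d\equiv2|\xi_\alpha|^2\bmod2$, we put $x_d:=\frac d2h+\xi_\alpha$. The residue $\gamma_\alpha$ of $x_d$ in $\Sigma^\vee/\Sigma$ does not depend on $d$, and its order is shown in the table. We put $G_\alpha:=\gen{\gamma_\alpha}$, with five exceptions.
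\begin{itemize}
\item For $\alpha=\sC_8',\sK_4',\sK_8'$ we put $G_\alpha:=\gen{\gamma_\alpha,\delta}$, where, respectively,
$$
\delta=(1;1,0,4,0),\qquad(1;1,0,0,2,2,0,0),\qquad(0;1,1,2,4,0).
$$
\item For $\alpha=\sT_3$ we index the components by $\F_3^2$, and $G_\alpha$ is the group of affine functions $\F_3^2\to\F_3$.
\item For $\alpha=\sT_4$ we index the $A_3$'s by $i=1,\dots,4$ and the $A_1$'s by the pairs $\{i,j\}$. Then $G_\alpha:=\gen{\gamma_\alpha,\delta_1,\dots,\delta_4}$, where $\delta_i$ is odd and equals $2$ at $i$, $1$ at the pairs containing $i$, and $0$ elsewhere.
\end{itemize}
Let $\Lambda_\alpha\subset\Sigma^\vee$ be the preimage of $G_\alpha$. We put
$$
\ell_\alpha:=[\EE,h,\Lambda_\alpha],\qquad\lambda_{\alpha,d}:=[\EE,h,\Lambda_\alpha,\{x_d,\iota(x_d)\}].
$$
\end{definition}

\begin{theorem}\label{thm:main}
{\rm(1)} The data $\lambda_{\alpha,d}$ is the lattice type of a $Z$-splitting pair if and only if $d$ is listed for $\alpha$ in Table~\ref{tab}. In this case it is an originator.

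{\rm(2)} Every $Z$-splitting pair $(B,\Gamma)$ of degree $d$ is a limit of pairs of a type $\lambda_{\alpha,d}$ with the same class-order. If the class-order is not $2$, then $\alpha$ is uniquely determined by the lattice type of $(B,\Gamma)$.

In particular, the class-orders that occur are $1,\dots,8,10,12$, and the number of originators of degree $d$ is as follows:
$$
\begin{array}{c|cccccc}
d&1&2&3&4&\text{odd}\ge5&\text{even}\ge6\\ \hline
\text{number}&4&6&9&11&16&12
\end{array}
$$
\end{theorem}

The types $\lambda_{\sL_n,1}$, $\lambda_{\sC_n,2}$ and $\lambda_{\sK_4,3}$ are the eleven types $\lambda^P_{lin,n}$, $\lambda^P_{con,n}$ and $\lambda^P_{\mathrm{QC},n}$ of~\cite{S}. From degree $3$ on, the class-order no longer determines the originator.

\begin{theorem}\label{thm:conn}
For each originator $\lambda_{\alpha,d}$, the pairs of this type form a connected subset of $|\mathcal O_{\Pt}(6)|\times|\mathcal O_{\Pt}(d)|$.
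\end{theorem}

\subsection{Smooth curves and double lines}

\begin{corollary}\label{cor:smooth}
A smooth $Z$-splitting curve has degree $d\le5$. The originators of smooth $Z$-splitting curves are those of the series $\sL$ for $d=1,5$, of the series $\sC$ for $d=2,4$, and of the series $\sK$ for $d=3$. Their numbers for $d=1,\dots,5$ are $4,6,8,7,4$.
\end{corollary}

The next statement was proposed in~\cite[\S8.4]{S}, where the degeneration of $\lambda_{\sC_3,2}$ to $\lambda_{\sL_6,1}$ is given.

\begin{theorem}\label{thm:double}
Let $\Gamma$ be a $Z$-splitting line for $B$, of class-order $2n$. There is an analytic family of simple sextics $B_t$ and conics $\Gamma_t$ such that $B_0=B$, $\Gamma_0=2\Gamma$, and $(B_t,\Gamma_t)$ is a $Z$-splitting pair of type $\lambda_{\sC_n,2}$ for $t\ne0$.
\end{theorem}

\section{Weights of root lattices}\label{sec:weights}

A subspace $V\subset R\otimes\Q$ spanned by roots is called a \emph{root subspace}. It is $W$-conjugate to the span of a subset of $\EE$ \cite[VI, \S1.7]{Bou}; in particular its roots generate $R\cap V$. We denote their Weyl group by $W_V$.

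\subsection{Supports and profiles}
Let $\gamma\in G$ be represented by $\frac d2h+\sum c_ee$. Its \emph{support} is
$$
J(\gamma):=\{e\in\EE\mid c_e\notin\Z\},
$$
and $\gamma$ is \emph{full} if $J(\gamma)=\EE$. Since $W$ acts trivially on $R^\vee/R$, we have the following.

\begin{lemma}\label{lem:support}
Let $V$ be a root subspace, conjugate to the span of $J\subset\EE$. Then $\gamma$ has a representative in $\Q h+V$ if and only if $J\supset J(\gamma)$. \qed
\end{lemma}

\begin{lemma}\label{lem:profile}
Each component of $J(\gamma)$ has some type $A_{n-1}$, and the part of $\sum c_ee$ on it has a class $m\in\Z/n$ prime to $n$. Taking $0<m<n$ and summing over the components, we have
$$
\nu(\gamma)=\textstyle\sum m(n-m)/n .
$$
This least norm is attained in the span of $J(\gamma)$.
\end{lemma}

\begin{proof}
We may treat each component of $\EE$ separately. For the non-zero cosets, the tables of fundamental weights in~\cite{Bou} give the following, where $g=\gcd(m,n)$.
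$$
\begin{array}{lll}
\text{coset}&\text{support}&\text{least norm}\\ \hline
A_{n-1},\ \text{class }m&gA_{n/g-1},\ \text{each of class }m/g&m(n-m)/n\\
D_n,\ \text{vector}&2A_1&1\\
D_n,\ \text{spinor},\ n\text{ even}&\frac n2A_1&n/4\\
D_n,\ \text{spinor},\ n\text{ odd}&\frac{n-3}2A_1+A_3&n/4\\
E_6&2A_2&4/3\\
E_7&3A_1&3/2
\end{array}
$$
In each line, the sum in the statement equals the last entry.
\end{proof}

The \emph{profile} of $\gamma$ is the multiset of the fractions $m/n$ of Lemma~\ref{lem:profile}, taken modulo $\Z$ and up to sign. For the series $\sL,\sC,\sK,\sT$, the profile of $\gamma_\alpha$ is the third column of Table~\ref{tab}. The profile of a multiple $j\gamma$ is obtained by the following rule.
\begin{equation}\label{eq:rule}
\text{Replace $m/n$ by $\gcd(j,n)$ copies of $jm/n$, and discard integers.}
\end{equation}

\subsection{Lowering a weight}
For a dominant $\xi\in R^\vee$, put
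$$
\Pi(\xi):=\{\eta\mid W\eta\subset\xi+\gen{\EE}^+\}.
$$
This is the set of weights of the irreducible representation of highest weight $\xi$, the simple roots being $-\EE$. We use two standard facts~\cite[\S\S13, 21.3]{H}.
\begin{itemize}
\item[(W1)] If $\eta\in\Pi(\xi)$ and $\beta$ is a root with $\eta\cdot\beta>0$, then $\eta-\beta\in\Pi(\xi)$.
\item[(W2)] The vectors of least norm in $\xi+R$ form one $W$-orbit, contained in $\Pi(\xi)$.
\end{itemize}

\begin{lemma}\label{lem:order2}
Let $\xi$ be dominant, with $2\xi\in R$ and $-\xi\notin W\xi$. Then there are a root subspace $V$ and a vector $\eta\in\Pi(\xi)\cap V$ of one of the following forms, for some $k$ and a suitable fundamental system of $V$:
\begin{itemize}
\item[(I)] $V$ has type $kA_1+A_2$, and $\eta$ has components $\f12^k,\ 3e_1^\vee$;
\item[(II)] $V$ has type $(k-2)A_1+A_3$, and $\eta$ has components $\f12^{k-2},\ 2e_1^\vee$.
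\end{itemize}
\end{lemma}

\begin{proof}
Choose a component of $\EE$ on which $-\xi$ is not conjugate to $\xi$. On each other component we take a vector of least norm as in Lemma~\ref{lem:profile}; its support is a sum of $A_1$'s. We may therefore assume that $\EE$ is connected.

Suppose that $\xi\in R$. Write $\xi=\beta_1+\dots+\beta_r$ with as few roots as possible, so that all $\beta_i\cdot\beta_j\ge0$. By (W1), every subsum lies in $\Pi(\xi)$. If any two of the $\beta_i$ were equal or orthogonal, a product of reflections would send $\xi$ to $-\xi$. Hence $\beta_i\cdot\beta_j=1$ for some $i,j$, and $\eta=\beta_i+\beta_j$ has the form (I) in the span of $\beta_i,\beta_j$.

Otherwise $\xi$ has order $2$ modulo $R$. Since $-1\notin W$, the type of $R$ is $A_{2m-1}$ or $D_{2m+1}$ with $m\ge2$. We use the usual Euclidean coordinates.

For $A_{2m-1}$, the coordinates of $\xi$ lie in $\frac12+\Z$ and have sum $0$. They are not all $\pm\frac12$, so, reversing the signs of the coordinates if necessary, we may assume that one is $\ge\frac32$. Let $\eta$ be a shortest vector of $\Pi(\xi)$ with $\eta_1\ge\frac32$. By (W1) we have $\eta_1=\frac32$, and the other coordinates differ from each other by at most $1$. So $\eta$ consists of a block $(\frac32,-\frac12,-\frac12,-\frac12)$ and $m-2$ blocks $(\frac12,-\frac12)$. This is (II).

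For $D_{2m+1}$, the coordinates of $\xi$ are integers with odd sum. None of them is $0$, since $-\xi\notin W\xi$. Let $\eta$ be a shortest vector of $\Pi(\xi)$ with at least three non-zero coordinates. It has at most four, since otherwise (W1) lets us lower the absolute values of two of them. Hence some coordinate vanishes, and by (W1) again the non-zero ones are $\pm1$. By parity there are three. They span a root subspace of type $D_3=A_3$, in which $\eta$ is twice a spinor weight. This is (II).
\end{proof}

\section{Specialization of $Z$-splitting pairs}\label{sec:spec}

\subsection{Linear systems}
We recall a theorem of Saint-Donat~\cite[\S2]{SD}. Let $x\ne0$ be a nef class on $X_B$. Then $h^1(x)=0$ and the general member of $|x|$ is smooth and irreducible, unless
\begin{equation}\label{eq:SD}
x=mF\quad\text{or}\quad x=mF+S\qquad(m\ge2),
\end{equation}
where $|F|$ is an elliptic pencil and $S$ is a $(-2)$-curve with $(F,S)=1$. In these cases every member of $|x|$ contains $m$ members of $|F|$. Note that $F$ has degree $\ge2$ by~\eqref{eq:urabe}. We call a class \emph{irreducible} if it is the class of an irreducible reduced curve.

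\begin{lemma}\label{lem:irr}
Let $x$ be the class of $C+E$, where $C$ is an irreducible curve of positive degree and $E\in\gen{\EE}^+$. If $(x,e)\ge0$ for all $e\in\EE$, then $h^1(x)=0$ and $|x|$ has a smooth irreducible member.
\end{lemma}

\begin{proof}
This is clear if $E=0$ and $C^2=-2$. If $E\ne0$, then $(x,E)\ge0$ gives $(C,E)\ge-E^2\ge2$. So in all remaining cases $(x,C)\ge0$, and $x$ is nef. The cases~\eqref{eq:SD} do not occur, because $C$ is the only component of $C+E$ of positive degree.
\end{proof}

\subsection{Deformations}
For a root subspace $V$, let $\EE_V$ be the fundamental system of $V$ contained in $\gen{\EE}^+$, and put
$$
\Lambda_V:=\Lambda\cap(\Q h+V),\qquad\ell_V:=[\EE_V,h,\Lambda_V].
$$
The group $G_V:=\Lambda_V/(\gen h\oplus\gen{\EE_V})$ is a subgroup of $G$. As $W$ acts on $\Lambda$, conjugate subspaces give isomorphic data. The following is a form of \cite[Proposition 6.10, Lemmas 6.8 and 6.9]{S}.

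\begin{lemma}\label{lem:deform}
There are an analytic family of simple sextics $B_t$ with $B_0=B$, and a smooth family $\mathcal X\to\Delta$ of their $K3$ surfaces $X_t$ mapping to $\Pt\times\Delta$, such that $\ell(B_t)=\ell_V$ for $t\ne0$, and all but countably many $B_t$ are lattice-generic. If $x\in\Lambda_V$ is effective on $X_0$ and $h^1(x)=0$, then, after shrinking $\Delta$, the line bundle $x$ and all its sections extend to $\mathcal X$.
\end{lemma}

\begin{proof}
If $\Lambda_V$ has rank $20$, take the constant family. Otherwise consider the smooth germ in the Kuranishi space of $X_B$ on which $\Lambda_V$ remains algebraic. Take a disc in it through the origin that lies in none of the countably many hypersurfaces where a class outside $\Lambda_V$ is algebraic. Classes in $\Lambda_V$ extend to line bundles, and sections extend when $h^1=0$. Applied to $h$, this gives the family of double planes.

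For small $t$, the algebraic roots orthogonal to $h$ on $X_t$ are among the finitely many roots of $R$, by local finiteness of the walls. For small $t\ne0$ they are therefore the roots of $V$. Those that are effective on $X_t$ are effective on $X_0$. Hence $\EE_{B_t}=\EE_V$.
\end{proof}

\begin{proposition}\label{prop:gen}
Let $(B,\Gamma)$ be a $Z$-splitting pair with a lift $C$ of class $\frac d2h+\xi$. Let $V$ be a root subspace, and let $\eta\in\Pi(\xi)\cap V$ satisfy $-\eta\notin W_V\eta$. Then $(B,\Gamma)$ is a limit of pairs of type $[\EE_V,h,\Lambda_V,\{x,\iota(x)\}]$, where $x-\frac d2h$ is the vector of $W_V\eta$ that is dominant for $\EE_V$. All but countably many sextics of the family are lattice-generic.
\end{proposition}

\begin{proof}
Moving $(V,\eta)$ by $W$, we may assume that $\eta$ is dominant for $\EE$. Then $x=\frac d2h+\eta$ is the class of $C+E$ with $E\in\gen{\EE}^+$, and Lemma~\ref{lem:irr} applies. In the family of Lemma~\ref{lem:deform}, let $s$ and $s'$ be sections of $x$ which cut out on $X_0$ the divisor $C+E$ and a smooth curve, respectively.

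The points $(t,u)\in\Delta\times\C$ at which $(1-u)s+us'$ fails to cut out a smooth curve on $X_t$ form an analytic subset, namely the image of the critical locus under a proper map. It does not contain $(0,1)$. Restricting to a line $u=ct$ not contained in it, we obtain divisors $D_t$ with $D_0=C+E$ and $D_t$ smooth for small $t\ne0$. They are connected, since $h^1(X_t,x)=0$. By~\eqref{eq:iota}, applied to $B_t$, the curve $D_t$ is a lift of a $Z$-splitting curve for $t\ne0$. The direct images of the $D_t$ form an analytic family of plane curves with central member $\Gamma$.
\end{proof}

\section{Classification of the elements of $G_B$}\label{sec:G}

Let $l_p$ denote the $p$-rank of a finite abelian group. The orthogonal complement of $\Lambda$ in $H^2(X_B,\Z)$ has rank $21-\mu$, and $\Lambda^\vee/\Lambda=G^\perp/G$. Hence
\begin{equation}\label{eq:length}
l_p(\Sigma^\vee/\Sigma)-2\,l_p(G)\le l_p(\Lambda^\vee/\Lambda)\le21-\mu .
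\end{equation}

\subsection{Profiles}

\begin{lemma}\label{lem:KV}
If $\gamma\in G_B$ is odd, then $\nu(\gamma)$ is $5/2$ or $9/2$.
\end{lemma}

\begin{proof}
Represent $\gamma$ by $y=\frac12h+\sum c_ee$ with $0\le c_e<1$. The class $\frac12h$ is nef and big, and $\sum c_ee$ has simple normal crossing support. The Kawamata--Viehweg theorem~\cite[Theorem 2.64]{KM} gives $h^1(y)=h^2(y)=0$. Hence $2+y^2/2\ge0$, which means that $|\sum c_ee|^2\le9/2$. We conclude by~\eqref{eq:urabe}.
\end{proof}

\begin{proposition}\label{prop:profiles}
An element of $G_B$ of order $2$ has profile $\f12^k$, with $k=8$ if it is even and $k\in\{5,9\}$ if it is odd. An element of order $\ge3$ has one of the profiles of the series $\sL,\sC,\sK,\sT$.
\end{proposition}

\begin{proof}
Let $\gamma$ have order $N>1$. Applying Lemma~\ref{lem:deform} to the span of $J(\gamma)$, we may assume that $\gamma$ is full.

\emph{Even elements.} An even $\gamma$ is a torsion element of order $N$ in the Picard group of the smooth locus of $Y_B$. It defines a connected cyclic cover $\tilde Y\to Y_B$ of degree $N$, \'etale over that locus. Since $\gamma$ generates the local class group at each singular point, $\tilde Y$ is smooth. It has trivial canonical bundle, so it is a $K3$ surface or an abelian surface, and $\Z/N$ acts on it symplectically.

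In the $K3$ case, Nikulin's theorem \cite{N2} (see also~\cite{X}) says that $N\le8$ and that $R$ is $8A_1$ for $N=2$ and the root lattice of $\sC_N$ for $N\ge3$. For $N=5,7,8$ the numerators are fixed by the condition $\nu(\gamma)\in2\Z$. We obtain $\f12^8$ and the profiles $\sC_N$.

In the abelian case, the linear part of a generator has eigenvalues $\zeta^{\pm1}\ne1$, because $H^1(Y_B,\Q)=0$. So the generator has a fixed point, and $\zeta$ has order $N$. Its trace $2(\zeta+\zeta^{-1})$ on $H^1(\tilde Y,\Z)$ is an integer, whence $N=2,3,4$ or $6$. Elements of these orders have $16,9,4,1$ fixed points. It follows that $R$ is, respectively,
$$
16A_1,\qquad9A_2,\qquad6A_1+4A_3,\qquad5A_1+4A_2+A_5 .
$$
The first is impossible, as a reduced sextic has at most $15$ singular points. Together with Lemma~\ref{lem:KV}, this proves the assertion on elements of order $2$. In the last case, if $\delta\ne3\gamma$ had order $2$, the profiles of $\delta$ and $\delta+3\gamma$ would have only $8$ entries in total. Thus $l_2(G)=1$, and \eqref{eq:length} gives the contradiction $7-2\le3$. The two other cases are $\sT_3$ and $\sT_4$.

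\emph{Odd elements.} Let $\gamma$ be odd and $N\ge3$, so that $2\gamma$ is even and non-zero. Let $a$ be the number of entries $\frac12$ of $\gamma$. By~\eqref{eq:rule}, the entries of $2\gamma$ with even denominator come in equal pairs. This excludes the profile $\sC_8$ for $2\gamma$. We go through the other profiles of $2\gamma$, using $\mu\le19$ and Lemma~\ref{lem:KV}.

($\f12^8$) Here $\gamma$ is $\f12^a\f14^4$ and $\nu(\gamma)=3+a/2$. So $a=3$, which is $\sK_4$.

($\sC_3$) Here $\gamma$ is $\f12^a\f13^{6-2c}\f16^c$, with $\nu(\gamma)=4+(a-c)/2$ and $\nu(3\gamma)=(a+3c)/2$. So $(a,c)$ is $(0,3)$, $(2,1)$ or $(3,2)$. These are $\sL_6,\sK_6,\sK_6'$.

($\sC_4$) Here $\gamma$ is $\f12^a\f14\f18^{2-c}\f38^c$ with $a\le2$, and $\nu(\gamma)=5/2+c+a/2$. So $(a,c)$ is $(0,0)$, $(0,2)$ or $(2,1)$. These are $\sL_8,\sK_8,\sK_8'$.

($\sC_5$) If $\gamma$ has no denominator $10$, then $a\le3$ and $\nu(5\gamma)=a/2$. If it has two, then $a\le1$ and $\nu(\gamma)=3+a/2$. Both are impossible. So $\gamma$ is $\f12^a\f15^2\f1{10}$ or $\f12^a\f25^2\f3{10}$ with $a\le2$. Then $a=0$, which gives $\sL_{10},\sK_{10}$.

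($\sC_6$) Here $\gamma$ is $\f12^a\f13^2\f14\f m{12}$ with $a\le1$, or $\f14\f16\f m{12}$, where $m\in\{1,5\}$. The former has $\nu(\gamma)=3+a/2$ or $5+a/2$, which is impossible. The latter gives $\sL_{12},\sK_{12}$.

($\sC_7$, $\sT_3$, $\sT_4$) In these cases we would have $\nu(7\gamma)\le1/2$, $\nu(\gamma)\ge11/2$ and $\mu\ge23$, respectively.
\end{proof}

\subsection{Groups with a full element}

\begin{proposition}\label{prop:groups}
Let $\gamma\in G_B$ be full and of order $\ge3$. Then $(\ell(B),\gamma)$ is isomorphic to $(\ell_\alpha,\gamma_\alpha)$ for exactly one $\alpha$.
\end{proposition}

\begin{proof}
Symbols with the same profile have groups of different orders, so $\alpha$ is unique. By Proposition~\ref{prop:profiles} we can number $\EE$ so that $\gamma$ is one of the $\gamma_\alpha$. It remains to determine $G$. Since $\gamma$ is full and $h/2\notin\Lambda$, the order of $\gamma$ is the exponent of $G$. Thus $\gen\gamma$ is a direct summand of $G$.

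\emph{Odd torsion.} Let $p$ be odd and $R\ne9A_2$. The profile of an element $\delta$ of order $p$ has $\sum_{\delta_P\ne0}n_P/p$ entries, and this number is at least $6,4,3$ for $p=3,5,7$. In each case of the table, this lower bound equals $\sum_{p\mid n_P}n_P/p$. So $\delta_P\ne0$ whenever $p\mid n_P$, and the $p$-part of $G$ is cyclic.

Let $R=9A_2$, so that $\gamma=(0;1,\dots,1)$. If $\delta\notin\gen\gamma$, then $\delta$ and $\delta\pm\gamma$ each have $6$ or $9$ non-zero coordinates. Hence $\delta$ takes each value in $\F_3$ three times. By orthogonality of characters, a basis of a complement of $\gen\gamma$ maps the nine components onto $\F_3^{\,l_3(G)-1}$ with fibers of equal size. As $l_3(G)\ge3$ by~\eqref{eq:length}, this map is a bijection onto $\F_3^2$. We obtain $\sT_3$.

\emph{Elements of order $2$.} Let $\gamma_2$ be the element of order $2$ in $\gen\gamma$. An element $\delta\in G$ of order $2$ is determined by $S=\{P\mid\delta_P\ne0\}$. By Proposition~\ref{prop:profiles} and~\eqref{eq:b}, it satisfies the following conditions.
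\begin{itemize}
\item[(a)] The sum $\sum_{P\in S}n_P/2$ is $5$, $8$ or $9$, and its parity is $\varepsilon(\delta)$.
\item[(b)] The number $|S|+\varepsilon(\delta)\varepsilon(\gamma)$ is even.
\end{itemize}
Inspecting the table, we find that the solutions other than $\gamma_2$ are these:
$$
\begin{array}{l|l}
\text{profile of }\gamma&S\\ \hline
\sC_8&A_1+A_7\\
\sK_4&A_1+2A_3,\quad[A_1+4A_3]\\
\sK_6'&[2A_1+A_5],\quad[2A_1+2A_5]\\
\sK_8'&2A_1+A_3+A_7,\quad[A_1+2A_7]\\
\sT_4&3A_1+A_3,\quad4A_1+2A_3,\quad3A_1+3A_3
\end{array}
$$
The sets in brackets are excluded, since $\delta+\gamma_2$ violates (a). So $G=\gen\gamma$ unless the profile is that of $\sC_8$, $\sK_4$, $\sK_8'$, $\sT_3$ or $\sT_4$.

In the first three of these cases, the list shows that the sum of two solutions in $G\setminus\{\gamma_2\}$ is $0$ or $\gamma_2$. So $l_2(G)\le2$. Such a solution $\delta$ is non-zero at an $A_1$, so it is not in $2G$. Hence $G$ is $\gen\gamma$ or $\gen{\gamma,\delta}$. Up to adding $\gamma_2$ and permuting components so as to fix $\gamma$, the element $\delta$ is the one in Definition~\ref{def:series}. For $\sK_8'$, the group cannot be cyclic, by~\eqref{eq:length}.

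For $\sT_4$, every element of order $4$ has four entries $\frac14$, so its double is $\gamma_2$. Thus $G$ is generated by $\gamma$ and its $2$-torsion subgroup. By the list, the latter projects injectively to the four $A_3$-coordinates, and by~\eqref{eq:length} it has rank $4$. Let $\delta_i$ be the element of order $2$ that is non-zero at the $i$th $A_3$ and at no other $A_3$, and let $S_i$ be its set of three $A_1$'s. The list, applied to $\delta_i+\delta_j$, gives $|S_i\cap S_j|=1$. Since $\sum\delta_i=\gamma_2$, each $A_1$ lies in an even number of the $S_i$. None lies in all four, as there are only six $A_1$'s. So the $A_1$'s correspond bijectively to the pairs $\{i,j\}$, and $G=G_{\sT_4}$.
\end{proof}

\section{Existence of the originators}\label{sec:exist}

\subsection{The sextics}
We use the following results of Nikulin~\cite[1.6.1, 1.12.2, 1.14.2]{N1}. Here $M$ and $T$ are even lattices, $q_M$ is the discriminant form, and $U$ is the hyperbolic plane.
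\begin{itemize}
\item[(N1)] Primitive embeddings of $M$ in the $K3$ lattice are given by a lattice $T$ of complementary signature and an isomorphism $q_T\cong-q_M$, up to isometries of $T$.
\item[(N2)] If the signature permits, such an embedding exists when $l_p(q_M)<22-\operatorname{rank}M$ for all $p$. Equality is allowed for $p=2$ if $q_M$ has an orthogonal summand of order $2$.
\item[(N3)] Let $T$ be indefinite of rank $r\ge3$, with $l_p(q_T)\le r-2$ for all odd $p$. If $l_2(q_T)\le r-2$, or if $q_{U(2)}$ is a summand of $q_T$, then $T$ is unique in its genus and $O(T)\to O(q_T)$ is onto.
\end{itemize}

\begin{proposition}\label{prop:exist}
Each $\ell_\alpha$ is the lattice data of a simple sextic. If $\alpha\ne\sT_3,\sT_4$, then the isometry group of the $K3$ lattice acts transitively on the pairs consisting of a primitive embedding of $\Lambda_\alpha$ and an orientation of the positive planes of its orthogonal complement $T$.
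\end{proposition}

\begin{proof}
Let $A$ be an elliptic curve. The quotient of $\{u+v+w=0\}\subset A^3$ by the symmetric group is $\Pt$. So is the quotient $\operatorname{Sym}^2(A/{\pm1})$ of $A^2$ by the dihedral group of order $8$. The cyclic subgroups of index $2$ act symplectically. Their quotients are double planes with singularities $9A_2$ and $6A_1+4A_3$, resolved by $K3$ surfaces. The cyclic covers define full elements of orders $3$ and $4$, and Proposition~\ref{prop:groups} shows that we have realized $\sT_3$ and $\sT_4$.

Now let $\alpha$ be another symbol. By~\eqref{eq:rule}, every non-zero multiple of $\gamma_\alpha$ has a profile listed in Proposition~\ref{prop:profiles}, with the correct parity. For $\sC_8',\sK_4',\sK_8'$, the values of $\nu(\delta+j\gamma_\alpha)$, for $j$ from $0$ to half the order of $\gamma_\alpha$, are
\begin{equation}\label{eq:values}
(\tfrac52,\tfrac92,\tfrac92,\tfrac52,\tfrac52),\qquad(\tfrac52,4,\tfrac52),\qquad(4,\tfrac92,4,\tfrac52,4).
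\end{equation}
So $\Lambda_\alpha$ is an even lattice satisfying~\eqref{eq:urabe}. Let $q$ be its discriminant form, of order $2\prod n_P/|G_\alpha|^2$, and put $r:=21-\mu$. By (N1), it suffices to prove the following.
\begin{itemize}
\item[($*$)] There is a unique even lattice $T$ of signature $(2,r-2)$ with $q_T\cong-q$. The map $O(T)\to O(q_T)$ is onto, and some element of its kernel reverses the orientation of positive planes.
\end{itemize}

Suppose that $\alpha$ is not one of $\sC_8,\sL_{12},\sK_{12},\sK_8',\sK_6',\sK_4$. Then each odd prime divides $|q|$ at most $r-2$ times. The prime $2$ divides it at most $r-1$ times, except for $\sC_4$ and $\sK_4'$. In those two cases $|q|=2^r$, but the even element equal to $1,3$ at the first two $A_3$'s and $0$ elsewhere has order $4$ in $G^\perp/G$. Since $l_2(q)\equiv r\bmod2$, we get $l_p(q)\le r-2$ for all $p$. So (N2) and (N3) apply. As in~\cite[\S5.2]{D1}, we find a vector of square $2$ in $T$ by applying (N2) to $\Lambda_\alpha\oplus\gen2$. Its reflection completes the proof of $(*)$.

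For $\sC_8$, $\sL_{12}$ and $\sK_8'$ we display an orthogonal basis of $G^\perp/G$. The lattice data of $\sK_{12}$ is isomorphic to that of $\sL_{12}$.
$$
\begin{array}{l|l|l}
\alpha&\text{basis}&T\\ \hline
\sC_8&(0;1,0,0,4),\ (1;0,0,0,0),\ (0;0,1,0,2)&\gen2\oplus\gen{-2}\oplus\gen4\\
\sL_{12}&(1;2,0,0),\ (0;2,3,0)&\gen2\oplus\gen2\\
\sK_8'&(1;0,0,2,0,0),\ (1;1,0,1,0,2)&\gen2\oplus\gen4
\end{array}
$$
Each $T$ contains a vector of square $2$. The two binary lattices are the only even positive-definite ones of their determinants, and $O(q_T)$ is generated by the transposition and by $-1$, respectively. The ternary lattice is unique in its genus, being indefinite with $|\det|<128$ \cite[Ch.~15, Corollary 22]{CS}. An isometry of its discriminant form is determined by the image of the third generator, for which there are four choices. These are realized by $\pm1$ and $\pm$ the reflection in the vector $(1,1,1)$.

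For $\sK_6'$, the $2$-part of $q_\Sigma$ is $3\gen{\frac12}\oplus3\gen{-\frac12}$, and $3\gamma_\alpha$ is the sum of the six generators. So the $2$-part of $q$ is $2q_{U(2)}$. The $3$-part of $q_\Sigma$ is $2\gen{\frac23}\oplus2\gen{-\frac23}$, so that of $q$ is a hyperbolic plane over $\F_3$. Hence we can take $T=U(2)\oplus U(6)$.

For $\sK_4$, the elements $(0;1,0,0,1,1,0,0)$ and $(0;0,1,0,0,1,1,0)$ span a summand $q_{U(4)}$ of $q$. Its complement has order $16$, and it is $2$-elementary by the first inequality of~\eqref{eq:length}. Its signature is $2\bmod8$, which determines it~\cite[\S3.6]{N1}. Hence we can take $T=U(2)\oplus U(4)\oplus2\gen{-2}$.

In the last two cases (N3) applies, and $-1$ on the summand $U(2)$ is the required element of the kernel.
\end{proof}

\subsection{The curves}

\begin{proposition}\label{prop:degrees}
Let $B$ be lattice-generic with $\ell(B)=\ell_\alpha$. Then $x_d$ is irreducible if and only if $d$ is listed for $\alpha$ in Table~\ref{tab}.
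\end{proposition}

\begin{proof}
Write $\xi=\xi_\alpha$ and $\gamma=\gamma_\alpha$. An irreducible class has square $\ge-2$. This excludes all unlisted degrees except $d=3$ for $\sL_n$ and $\sII_5$, $d=2$ for $\sC_8'$, and $d=4$ for $\sI_0$. Conversely, $x_d$ is effective if $x_d^2\ge-2$. We shall use four remarks.

(i) Let $x_d$ be nef. By~\eqref{eq:SD}, it is irreducible if $d\le3$ or $x_d^2>d-2$. If $x_d^2=2$, $d\le5$ and $x_d$ is not irreducible, then $x_d=2F+S$, where $F$ has degree $2$ and $S$ has degree $d-4$. Moreover $F\in\Sigma$, by~\eqref{eq:urabe}. For $d=4$ this forces $\gamma=0$.

(ii) If $x_d$ is nef, or is irreducible with $d\ge2$, then $x_{d+2}=x_d+h$ is nef of square $\ge2d$. So $x_{d+2},x_{d+4},\dots$ are irreducible by (i).

(iii) By Lemma~\ref{lem:irr}, an effective dominant class of degree $1$ is irreducible. The same holds in degrees $2$ and $3$ if $X_B$ has no curve of degree $1$, which is the case if $G$ has no element with $\nu=5/2$.

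(iv) Let $x_d$ be effective, and let $D=\frac j2h+\eta$ be an irreducible curve with $(x_d,D)<0$. Then $D$ is a $(-2)$-curve with $1\le j\le d$, and hence
$$
|\eta|^2=2+j^2/2,\qquad|\xi-\eta|^2\le|\xi|^2-j(d-j/2).
$$

\smallskip
\emph{Series $\sL$.} The class $x_1$ is a $(-2)$-curve by (iii). Since $(x_3,x_1)=-1$, the class $x_3$ is not irreducible. The class $x_5=x_1+2h$ is nef of square $10$, so (i) and (ii) apply.

\emph{Series $\sC$.} If $\alpha\ne\sC_8'$, then (iii) and (ii) apply to $x_2$. For $\sC_8'$, by~\eqref{eq:values}, $\gamma=(\delta+4\gamma)+(\delta-3\gamma)$ is the sum of the residues of two curves $l,l'$ of degree $1$. By (W2) we have $x_2\in l+l'+\gen{\EE}^+$. As $x_2^2=-2$, this class is not irreducible. For $x_4$, (iv) gives $j=1$ and $|\xi-\eta|^2\le1/2$, contrary to~\eqref{eq:urabe}. So $x_4$ is nef of square $4$, and (i) and (ii) apply.

\emph{Series $\sK$.} For $x_3$, the bound in (iv) is $2,\frac12,0$ for $j=1,2,3$. By~\eqref{eq:urabe} we get $[D]=\gamma$, so $j$ is odd. Now $j=1$ contradicts $\nu(\gamma)=9/2$, and $j=3$ gives $D=x_3$, contradicting $x_3^2=0$. So $x_3$ is nef, and (i) and (ii) apply.

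\emph{Series $\sT$.} For $x_4$, the bound in (iv) is $\frac52$ for $j=1$, zero for $j=2$, and negative otherwise. If $j=2$, then $\xi=\eta$, although their norms are $6$ and $4$. If $j=1$, then $\gamma$ is a sum of two elements with $\nu=5/2$. As $G$ has exponent $3$ or $4$, both have order $2$ by Proposition~\ref{prop:profiles}, which is absurd. So $x_4$ is nef of square $2$, and (i) and (ii) apply.

\smallskip
For $\sI_k$ and $\sII_k$, let $e_i$ be the roots of the component $A_2$ or $A_3$. The class $F_0:=h-\sum e_i$ is nef, being given by the pencil of lines through that singular point. Put $y_j:=\frac j2h+\omega$, where $\omega$ is the dominant vector of least norm $k/2$ in $\xi+R$. By (iii), $y_1$ for $k=5$ and $y_2$ for $k=8$ are $(-2)$-curves. To see that a dominant class is nef, we write it as a sum of nef classes, exceptional curves and one further curve which it meets non-negatively.

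\emph{Series $\sII$.} Here $x_d=y_d-e_1$. For $k=5$ we have $(x_3,y_1)=-1$, so $x_3$ is not irreducible. The class $x_5=y_1+h+F_0+e_2+e_3$ is orthogonal to $y_1$, so it is nef, of square $8$. For $k=8$, the class $x_4=y_2+F_0+e_2+e_3$ is orthogonal to $y_2$, so it is nef, of square $2$. For $k=9$, the class $x_3$ is irreducible by (iii). We conclude by (i) and (ii).

\emph{Series $\sI$.} Here $x_d=y_d-2e_1-e_2$. For $k=0$, the class $x_4=2F_0+e_2$ is nef and of the form~\eqref{eq:SD}. So it is not irreducible, and (ii) applies. For $k=5$, the class $x_5=y_1+2F_0+e_2$ is orthogonal to $y_1$, so it is nef of square $4$, and (i) and (ii) apply.

For $k=9$, the class $D_0:=y_3-e_1-e_2$ is a $(-2)$-curve by (iii), and $x_5=D_0+F_0+e_2$ is orthogonal to it. So $x_5$ is nef of square $2$. As there is no curve of degree $1$, (i) and (ii) apply.

For $k=8$ we have $x_4^2=-2$, so a member of $|x_4|$ has a component $D$ as in (iv), with $j$ even. If $j=2$, then $\eta$ and $\xi-\eta$ both have norm $\le4$. One of them lies in $\xi+R$, and so has norm $4$ on $8A_1$ and vanishes on $A_2$. The other then has the component $3e_1^\vee$ of norm $6$, a contradiction. So $j=4$, and $x_4$ is irreducible by Lemma~\ref{lem:irr}. We conclude by (ii).
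\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Realization.} We have $\iota(\xi_\alpha)\ne\xi_\alpha$ for all $\alpha$. So the listed $\lambda_{\alpha,d}$ are realized, by Propositions~\ref{prop:exist} and~\ref{prop:degrees}. Conversely, a realized type has a lattice-generic member, by Proposition~\ref{prop:gen} with $V=R\otimes\Q$ and $\eta=\xi$. Hence the unlisted ones are not realized.

\emph{Every pair is a limit.} Let a lift of $\Gamma$ have class $\frac d2h+\xi$ and residue $\gamma$. Suppose that $2\gamma\ne0$. Let $V$ be the span of $J(\gamma)$, and let $\eta\in V$ have least norm in $\xi+R$ (Lemma~\ref{lem:profile}). Then $\eta\in\Pi(\xi)$ by (W2), and $-\eta\notin W_V\eta$ because $2\gamma\ne0$. The element $\gamma$ is full in $G_V$. By Propositions~\ref{prop:gen} and~\ref{prop:groups}, $(B,\Gamma)$ is a limit of pairs of some type $\lambda_{\alpha,d}$.

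Suppose that $2\gamma=0$. Apply Proposition~\ref{prop:gen} to the pair $(V,\eta)$ of Lemma~\ref{lem:order2}. Then $\gamma\in G_V$ has profile $\f12^k$, so $k\in\{0,5,8,9\}$. By Proposition~\ref{prop:profiles}, $G_V$ has no element of order $\ge3$. If $\delta\notin\gen\gamma$ had order $2$, the profiles of $\delta$ and $\delta+\gamma$ would have $k\le9$ entries in total, which is impossible. So $G_V=\gen\gamma$, and the type obtained is $\lambda_{\sI_k,d}$ or $\lambda_{\sII_k,d}$. In both cases the class-order is unchanged, as $G_V\subset G_B$.

\emph{Uniqueness.} We use Shimada's necessary condition~\cite[Corollary 6.6]{S}. If $[\EE,h,\Lambda,\{x,\iota(x)\}]$ is a specialization of $[\EE',h',\Lambda',\{x',\iota(x')\}]$, then there is a primitive embedding $\sigma\colon\Lambda'\to\Lambda$ with
$$
\sigma(h')=h,\qquad\sigma(\EE')\subset\gen{\EE}^+,\qquad\sigma(x')\in x+\gen{\EE}^+,
$$
after interchanging $x$ and $\iota(x)$ if necessary. Let $V$ be the span of $\sigma(\EE')$. By primitivity and~\eqref{eq:urabe}, $\sigma$ identifies $[\EE',h',\Lambda']$ with $\ell_V$, and $[x']$ with $\gamma=[x]$. In particular the two class-orders agree. By Lemma~\ref{lem:support}, $V$ is conjugate to the span of some $J\supset J(\gamma)$.

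Suppose that the primed type is $\lambda_{\alpha,d}$. If $\gamma=0$, then $\alpha=\sI_0$. If $\gamma$ has order $\ge3$, then it is full in $G_V$, so $J=J(\gamma)$. This determines $(\ell_V,\pm\gamma)$, and hence $\alpha$.

\emph{The listed types are originators.} Now let the unprimed type be $\lambda_{\alpha,d}$. We claim that $J=\EE$. This is clear if $\gamma$ is full. For the series $\sI$ and $\sII$, a proper subset of $\EE$ containing $J(\gamma)$ is a sum of $A_1$'s, and this would force $\iota(x')=x'$. So $\sigma$ is an isomorphism of lattice data, and $\sigma(x')-\frac d2h$ is a dominant vector of $\Pi(\xi_\alpha)$ not fixed by $\iota$.

The only such vector is $\xi_\alpha$. Indeed, the only dominant vector of $\Pi(e_m^\vee)$ is $e_m^\vee$. The other dominant vectors of $\Pi(3e_1^\vee)$ for $A_2$ are $e_1^\vee+e_2^\vee$ and $0$, and the other one of $\Pi(2e_1^\vee)$ for $A_3$ is $e_2^\vee$; these three are fixed by $\iota$. So the two types coincide.
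\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conn}]
Let $\alpha\ne\sT_3,\sT_4$. Fix a primitive embedding of $\Lambda_\alpha$ in the $K3$ lattice, and a connected component $\Omega$ of the period domain of its orthogonal complement. By Proposition~\ref{prop:exist}, each pair of type $\lambda_{\alpha,d}$ has a marking that identifies its data with $\lambda_{\alpha,d}$ and has period in $\Omega$. Let $\Omega'\subset\Omega$ be the set of periods so obtained.

By the Torelli theorem, the pairs with a given period are obtained from one sextic by letting the lift vary among the irreducible members of $|x_d|$ and applying $PGL_3(\C)$. So they form a connected set. Since $h^1(x_d)=0$, a pair deforms along with its period, as in Lemma~\ref{lem:deform}, and its lift stays irreducible and reduced. Thus $\Omega'$ is open, and the connected component containing the pairs with period $\omega$ is locally constant in $\omega\in\Omega'$. By the surjectivity of the period map and Proposition~\ref{prop:degrees}, $\Omega'$ contains the complement of countably many proper analytic subsets of $\Omega$. Hence $\Omega'$ is connected, and the assertion follows.

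For $\sT_3$, the sextics have nine cusps, so they are the duals of smooth cubics by Pl\"ucker's formulas. For $\sT_4$, the sextic constructed in Proposition~\ref{prop:exist} is a smooth conic with four tangent lines. So is every other one, since lattice data determine the configuration type (\cite{Y}, \cite[\S5]{S}). Both families of sextics are irreducible, and $\pm\gamma_\alpha$ are the only full elements of $G_\alpha$. So $\{x_d,\iota(x_d)\}$ is determined by the sextic, and the same argument applies with the family of sextics in place of $\Omega$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:smooth}]
If $\Gamma$ is smooth, so are the nearby curves $\Gamma_t$ of type $\lambda_{\alpha,d}$. They are isomorphic to their lifts, so $x_d^2=d(d-3)$, that is, $|\xi_\alpha|^2=d(6-d)/2$. This singles out the stated entries of Table~\ref{tab}. Conversely, for these entries a smooth member of $|x_d|$ has genus $(d-1)(d-2)/2$, so its image is smooth.
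\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:double}]
Let $l=\frac12h+\xi$ be a lift of $\Gamma$, with residue $\gamma$. By Theorem~\ref{thm:main}, $\gamma$ has the profile $\sL_{2n}$, where $3\le n\le6$. So $2\gamma$ has the profile $\sC_n$. Let $V$ be the span of $J(2\gamma)$, and let $\eta\in V$ have least norm in $2\xi+R$. Move $(V,\eta)$ by $W$ so that $\eta$ is dominant. By Proposition~\ref{prop:groups}, $\ell_V\cong\ell_{\sC_n}$, with $x:=h+\eta$ corresponding to $x_2$. By (W2), $x$ is the class of $2l+E$ with $E\in\gen{\EE}^+$.

If $|x|$ had a moving part, that part would have degree $2$ and non-negative square, and would differ from $x$ by exceptional curves. This would give $\nu(2\gamma)\le2$. Hence $h^0(x)=1$, and $h^1(x)=0$ because $x^2=-2$. By Lemma~\ref{lem:deform}, $2l+E$ extends to divisors $D_t$ on $X_t$. Their direct images are conics $\Gamma_t$ with $\Gamma_0=2\Gamma$.

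By Proposition~\ref{prop:degrees}, $\Gamma_t$ is smooth when $t\ne0$ and $B_t$ is lattice-generic. Hence it is smooth for all small $t\ne0$. For such $t$, Lemma~\ref{lem:irr} shows that $x$ is the class of a $(-2)$-curve on $X_t$, which must be $D_t$. So $(B_t,\Gamma_t)$ has type $\lambda_{\sC_n,2}$.
\end{proof}

\begin{remark}
The proof explains the lists found by computer in~\cite{S}. The six originators of conics are the quotients of $K3$ surfaces by symplectic automorphisms of orders $3,\dots,8$ that appear in Proposition~\ref{prop:profiles}. The four originators of lines arise by halving the corresponding classes of orders $3,\dots,6$.
\end{remark}

\end{document}
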